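# A real Banach space with numerical index one containing neither $c_0$ nor $\ell_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an infinite-dimensional real Banach space with numerical index one that contains no isomorphic copy of $c_0$ or $\ell_1$. This answers a question going back to the work of López, Martín and Payá (1999). The space is lush and has separable dual. It can be chosen hereditarily $\ell_p$ for any $1<p<\infty$, or so that it contains no $\ell_p$ at all.

## 1. Introduction

All spaces are real, and "contains" means "contains an isomorphic copy of". The numerical radius of a bounded operator $T$ on a Banach space $X$ is
$$v(T)=\sup\{|x^*(Tx)| : x\in S_X,\ x^*\in S_{X^*},\ x^*(x)=1\}.$$
The space has *numerical index one*, written $n(X)=1$, if $v(T)=\|T\|$ for every $T$.

The space is *lush* [BKMW] if, for all $x,y\in S_X$ and $\varepsilon>0$, there is $x^*\in S_{X^*}$ such that the slice $S=\{z\in B_X:x^*(z)>1-\varepsilon\}$ contains $x$ and $\operatorname{dist}(y,\operatorname{conv}(S\cup-S))<\varepsilon$. Lush spaces have numerical index one.

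The following problem arose from [LMP]; see also [KMP, §4] and [M, Part 8].

**Problem.** Does every infinite-dimensional real Banach space with numerical index one contain $c_0$ or $\ell_1$?

### Previous results

Let $X$ be infinite-dimensional with $n(X)=1$.

* López, Martín and Payá [LMP] showed that $X$ contains $c_0$ or $\ell_1$ if $B_X$ has infinitely many denting points. They also showed that $X$ contains $\ell_1$ if it has the Radon–Nikodým property, and that $X^*$ contains $\ell_1$ if $X$ is Asplund.
* Kadets, Martín, Merí and Payá [KMMP, Corollary 4.9] showed that $X^*$ contains $\ell_1$ if $X$ is lush.
* Avilés, Kadets, Martín, Merí and Shepelska [AKMMS] showed that $X^*$ always contains $\ell_1$. To my knowledge, this is the strongest general result towards the Problem. They also showed that $X$ is lush if it is separable and does not contain $\ell_1$.

In the other direction, every separable space has equivalent norms with numerical index arbitrarily close to one [FMP]. The exact value one can be attained on every separable space containing $c_0$ [BKMM, §4].

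### New results

We answer the Problem in the negative.

**Theorem A.** *Let $U$ be a reflexive space with a normalized $1$-unconditional basis $(u_r)_{r\ge1}$. There is an infinite-dimensional Banach space $Z$ with the following properties.*

**(a)** *$Z^*$ is separable, and every infinite-dimensional closed subspace of $Z$ contains a sequence equivalent to a block basis of $(u_r)$.*

**(b)** *For every separable Banach space $Y$, including $Y=\{0\}$, the space $X=Y\oplus Z$ has an equivalent norm and a countable set $\Gamma\subset S_{X^*}$ such that*
$$\|x\|=\sup_{\gamma\in\Gamma}|\gamma(x)|\quad(x\in X),\qquad B_X=\overline{\operatorname{conv}}(F_\gamma\cup-F_\gamma)\quad(\gamma\in\Gamma), \tag{1}$$
*where $F_\gamma=\{x\in B_X:\gamma(x)=1\}$. This norm extends the norm of $Y$, and the projection onto $Y$ along $Z$ is contractive.*

Condition (1) immediately implies lushness. It also gives $n(X)=1$ directly, since
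$$\|T\|=\sup_{\gamma\in\Gamma}\|T^*\gamma\|=\sup_{\gamma\in\Gamma}\ \sup_{x\in F_\gamma}|\gamma(Tx)|\le v(T).$$

**Corollary B.**

1. *For each $1<p<\infty$ there is an infinite-dimensional lush space with separable dual, all of whose infinite-dimensional closed subspaces contain $\ell_p$. It has numerical index one and contains neither $c_0$ nor $\ell_1$.*
2. *There is an infinite-dimensional lush space containing neither $c_0$ nor any $\ell_p$, $1\le p<\infty$.*
3. *Given any countable family of infinite-dimensional Banach spaces, some infinite-dimensional lush space contains none of them.*
4. *Every separable space $Y$ is isometric to a $1$-complemented subspace of a separable lush space that contains $c_0$ only if $Y$ does, and contains $\ell_1$ only if $Y$ does.*

### Method

The starting point is the key idea of [KMMP, Theorem 4.3 and Corollary 4.5]. There, lushness of a separable space is reduced to countably many requirements, and meeting all of them produces a norming set of functionals whose faces generate the ball. We run this argument in reverse. We meet countably many requirements to build such a set of functionals, and then use that set to define the norm. Our functionals have the form "coordinate functional plus perturbation", as in the renorming of spaces containing $c_0$ in [BKMM].

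In $c_0$, a coordinate can be changed by adding a multiple of a fixed vector. In our space, the vector used to change a coordinate depends on the history of all previous changes. This leaves enough freedom for the renorming (Section 4), while a stopping-time estimate excludes $c_0$ (Sections 2 and 3).

We obtain $Z$ by the interpolation method of Davis, Figiel, Johnson and Pełczyński [DFJP]. The use of "thin" sets to control the subspaces of an interpolation space is due to Neidinger [N] and was developed by Argyros and Felouzis [AF]. Our auxiliary norm is in the spirit of tree-space norms such as Hagler's [H]. The proofs use only standard facts from [LT] and Kolmogorov's maximal inequality.

## 2. A space of histories

### Paths and partitions

A *path* is a sequence $t=(t_n)_{n\ge0}$, where $t_n=(t_n(k))_{k\ge1}$ satisfies
$$|t_n(k)|\le1\ \text{ for all }k,\qquad t_n(k)=0\ \text{ for }k>n.$$
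In particular $t_0=0$. Let $\Omega$ be the set of paths. Let $\Omega_0$ be the set of paths with $t_n=t_{n-1}$ for all large $n$.

For $n\ge1$, let $\mathcal P_n$ be the finite partition of $\Omega$ determined by the integers $\lfloor 2^nt_i(k)\rfloor$, $1\le k\le i<n$. Write $[t]_n$ for the cell containing $t$. Then $\mathcal P_{n+1}$ refines $\mathcal P_n$, and:

* **(P1)** $[t]_n$ depends only on $t_0,\dots,t_{n-1}$.
* **(P2)** If $[t]_n=[t']_n$, then $|t_i(k)-t'_i(k)|<2^{-n}$ for all $i<n$ and all $k$.

A function on $\Omega$ is *$\mathcal P_n$-measurable* if it is constant on the cells of $\mathcal P_n$.

### The auxiliary norm

Let $D_n$ be the finite-dimensional vector space with basis
$$e_{n,k,P}\qquad(1\le k\le n,\ P\in\mathcal P_n).$$
Let $D=\bigoplus_{n\ge1}D_n$ be the algebraic direct sum. Denote the coordinates of $x\in D$ by $x(n,k,P)$, with $x(n,k,P)=0$ for $k>n$. Let $S_n$ be the natural projection onto $D_1\oplus\dots\oplus D_n$.

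For $k\ge1$, $1\le m\le n$ and a $\mathcal P_m$-measurable $\psi:\Omega\to[-1,1]$, put
$$\varphi_{k,m,n,\psi}(x)=\sum_{i=m}^n\sum_{P\in\mathcal P_i}\psi(P)\,x(i,k,P).$$
Define
$$\|x\|_E=\sup_{k,m,n,\psi}|\varphi_{k,m,n,\psi}(x)|.$$
This is a norm on $D$. By convexity it suffices to use $\pm1$-valued $\psi$, so the supremum is attained for each $x\in D$. Let $E$ be the completion.

Each $S_n$ is contractive for $\|\cdot\|_E$, because composing one of the defining functionals with $S_n$ gives another one or zero. Also,
$$\|x\|_E=\max_k\sum_{P\in\mathcal P_n}|x(n,k,P)|\qquad(x\in D_n). \tag{2}$$
Our coordinate functionals are
$$f_k(x)=\sum_n\sum_{P\in\mathcal P_n}x(n,k,P).$$
They satisfy $|f_k(x)|\le\|x\|_E$, and $f_k$ vanishes on $D_n$ for $n<k$.

**Lemma 1.** *$E$ is isomorphic to a subspace of $c_0$.*

*Proof.* In the definition of the norm we may require $k\le m$, since levels $i<k$ contribute nothing and the partitions increase. Let $\Lambda$ be the set of triples $(k,m,\psi)$ with $k\le m$ and $\psi$ a $\pm1$-valued $\mathcal P_m$-measurable function. For each $m$ there are finitely many such triples. Consider the map
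$$x\longmapsto\Big(\big(\varphi_{k,m,n,\psi}(x)\big)_{n\ge m}\Big)_{(k,m,\psi)\in\Lambda}.$$
For $x\in D$, each inner sequence is eventually constant, and only finitely many inner sequences are nonzero. So this map extends to an isometric embedding of $E$ into a countable $c_0$-sum of copies of $c$. That sum is isomorphic to $c_0$. ∎

### Path vectors

For $t\in\Omega_0$ put
$$w(t)=\sum_{n\ge1}\sum_{k\le n}\big(t_n(k)-t_{n-1}(k)\big)\,e_{n,k,[t]_n}\in D.$$
Telescoping gives
$$\varphi_{k,m,n,\psi}(w(t))=\psi(t)\big(t_n(k)-t_{m-1}(k)\big),\qquad f_k(w(t))=\lim_n t_n(k). \tag{3}$$
In particular $\|w(t)\|_E\le2$.

Let $W\subset D$ be the absolutely convex hull of
$$\{w(t):t\in\Omega_0\}\ \cup\ \bigcup_{n\ge1}\{x\in D_n:\|x\|_E\le1\}.$$
Then $W$ is absorbing in $D$, and $\|x\|_E\le2$ on $W$. By (P1), $S_nw(t)$ is the vector associated with the path $(t_{\min(i,n)})_{i\ge0}$. Hence $S_nW\subset W$.

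A *block sequence* is a sequence of vectors $x_j\in\bigoplus_{i\in L_j}D_i$, where $L_1<L_2<\cdots$ are finite intervals of positive integers.

**Lemma 2.** *Let $(x_j)_{j\ge1}$ be a block sequence with $\|x_j\|_E=1$. For every $N\ge1$ there are signs $\varepsilon_1,\dots,\varepsilon_N$ and a linear functional $\Phi$ on $D$ such that*
$$|\Phi(x)|\le N\|x\|_E\quad(x\in D),\qquad \sup_W|\Phi|\le7\sqrt N,\qquad \Phi\Big(\sum_{j\le N}\varepsilon_jx_j\Big)\ge\frac{3N}4.$$

*Proof.* Choose $k_j,m_j,n_j,\psi_j$ with $\varphi_{k_j,m_j,n_j,\psi_j}(x_j)=1$. Replacing $[m_j,n_j]$ by its intersection with $L_j$ preserves this value and the measurability of $\psi_j$. So we may assume $[m_j,n_j]\subset L_j$. In particular $j\le m_j\le n_j<m_{j+1}$.

For a $\mathcal P_{m_j}$-measurable $\theta:\Omega\to[-1,1]$, write
$$\varphi_j^\theta=\varphi_{k_j,m_j,n_j,\theta\psi_j}.$$
Then $\varphi_j^\theta(x_l)=0$ for $l\ne j$. For $P\in\mathcal P_{m_j}$ put $\mu_j(P)=\varphi_j^{\mathbf 1_P}(x_j)$. We have $\sum_P\mu_j(P)=1$ and $\sum_P|\mu_j(P)|\le\|x_j\|_E=1$. So $\mu_j$ is a probability distribution on $\mathcal P_{m_j}$.

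Put
$$h_j(t)=\psi_j(t)\big(t_{n_j}(k_j)-t_{m_j-1}(k_j)\big).$$
Then $|h_j|\le2$. By (P2), the oscillation of $h_j$ on each cell of $\mathcal P_{m_{j+1}}$ is at most $2\cdot2^{-m_{j+1}}\le2^{-j}$. Choose a $\mathcal P_{m_{j+1}}$-measurable function $\tilde h_j$ with $|\tilde h_j|\le2$ and $|h_j-\tilde h_j|\le2^{-j}$.

For $\varepsilon\in\{\pm1\}^N$ and $j\le N$, let $\theta_j^\varepsilon$ be the indicator function of
$$\Big\{t\in\Omega:\ \Big|\sum_{i\le l}\varepsilon_i\tilde h_i(t)\Big|\le4\sqrt N\ \text{ for all }l<j\Big\}.$$
It is $\mathcal P_{m_j}$-measurable, so we can define
$$\Phi_\varepsilon=\sum_{j\le N}\varepsilon_j\,\varphi_j^{\theta_j^\varepsilon}.$$
Clearly $|\Phi_\varepsilon(x)|\le N\|x\|_E$.

*The bound on $W$.* On a single space $D_n$, at most one summand of $\Phi_\varepsilon$ is nonzero. So $|\Phi_\varepsilon|\le1$ on the unit ball of $D_n$.

Now let $t\in\Omega_0$. The sequence $(\theta_j^\varepsilon(t))_j$ is nonincreasing and starts at $1$. Let $\tau\le N$ be the last index at which it equals $1$. By (3),
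$$|\Phi_\varepsilon(w(t))|=\Big|\sum_{j\le\tau}\varepsilon_jh_j(t)\Big|\le\Big|\sum_{j<\tau}\varepsilon_j\tilde h_j(t)\Big|+2+\sum_j2^{-j}\le4\sqrt N+3\le7\sqrt N.$$

*The lower bound.* Choose $\varepsilon$ uniformly at random. For each fixed $t$, Kolmogorov's maximal inequality gives
$$\mathbb P\big(\theta_j^\varepsilon(t)=0\big)\le\frac{\sum_{i\le N}\tilde h_i(t)^2}{16N}\le\frac14.$$
Therefore
$$\mathbb E\,\Phi_\varepsilon\Big(\sum_{j\le N}\varepsilon_jx_j\Big)=\sum_{j\le N}\sum_{P\in\mathcal P_{m_j}}\mu_j(P)\,\mathbb E\,\theta_j^\varepsilon(P)\ge\frac{3N}4.$$
Some choice of $\varepsilon$ attains at least this average. ∎

## 3. The space $Z$ and proof of Theorem A(a)

For $r\ge1$, let $\|\cdot\|_r$ be the Minkowski functional on $D$ of
$$W_r=2^rW+2^{-r}\{x\in D:\|x\|_E\le1\}.$$
Then
$$(2^{r+1}+2^{-r})^{-1}\|x\|_E\le\|x\|_r\le2^r\|x\|_E,$$
and $\|x\|_r\le2^{-r}$ for $x\in W$. Since $W$ is absorbing, the formula
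$$\|x\|_Z=\Big\|\sum_{r\ge1}\|x\|_r\,u_r\Big\|_U$$
defines a norm on $D$. It dominates every $\|\cdot\|_r$. Let $Z$ be the completion. The definitions give:

* **(Z1)** The $S_n$ extend to finite-rank contractions on $Z$ that converge strongly to the identity.
* **(Z2)** $\|w(t)\|_Z\le1$ for $t\in\Omega_0$, and $\|x\|_Z\le\|x\|_E$ whenever $x$ lies in a single $D_n$.
* **(Z3)** $|f_k(x)|\le\|x\|_E\le5\|x\|_Z$ for $x\in D$.

Let $J:Z\to E$ be the continuous extension of the identity of $D$. Let $E_r$ be $E$ with the equivalent norm $\|\cdot\|_r$, and let $\mathfrak X=(\bigoplus_rE_r)_U$. The map
$$\Delta:Z\to\mathfrak X,\qquad\Delta x=(Jx,Jx,\dots),$$
is an isometric embedding.

Each $E_r^*$ is separable by Lemma 1. Since $U$ is reflexive, its basis is shrinking, so the finitely supported functionals are dense in $\mathfrak X^*$. Thus $\mathfrak X^*$ is separable, and so is $Z^*$.

**Lemma 3.** *$J$ is not bounded below on any infinite-dimensional closed subspace of $Z$.*

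*Proof.* Suppose that it is bounded below on such a subspace $H$. By Lemma 1, $H$ embeds in $c_0$. So $H$ contains a sequence $(y_j)$ equivalent to the unit vector basis of $c_0$, which we may normalize so that $\|Jy_j\|_E=1$.

This sequence is weakly null, so $\|S_ny_j\|_Z\to0$ as $j\to\infty$ for each $n$. By (Z1), (Z3) and a gliding hump argument, we may pass to a subsequence and find a block sequence $(x_j)$ with $\|x_j\|_E=1$ and $\sum_j\|x_j-y_j\|_Z<\infty$. Hence
$$\sup_N\ \max_{\varepsilon_j=\pm1}\Big\|\sum_{j\le N}\varepsilon_jx_j\Big\|_Z<\infty. \tag{4}$$

Apply Lemma 2 with $N=16^r$. The resulting functional satisfies
$$\sup_{W_r}|\Phi|\le2^r\cdot7\cdot4^r+2^{-r}16^r=8^{r+1}.$$
For the resulting signs we therefore have
$$\Big\|\sum_{j\le N}\varepsilon_jx_j\Big\|_Z\ge\Big\|\sum_{j\le N}\varepsilon_jx_j\Big\|_r\ge\frac{3\cdot16^r}{4\cdot8^{r+1}}=\frac3{32}\,2^r.$$
As $r$ is arbitrary, this contradicts (4). ∎

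Now let $H\subset Z$ be any infinite-dimensional closed subspace. By Lemma 3 there are $y_j\in S_H$ with $\|Jy_j\|_E\to0$. Thus each coordinate of $\Delta y_j$ tends to zero.

After passing to a subsequence, there are normalized vectors $v_j\in\mathfrak X$ with successive finite supports such that $\sum_j\|\Delta y_j-v_j\|<1/2$. The sequence $(v_j)$ is isometrically equivalent to the block basis $\big(\sum_r\|v_j(r)\|_r\,u_r\big)_j$ of $(u_r)$. By the principle of small perturbations, $(y_j)$ is equivalent to this block basis. This proves Theorem A(a). ∎

## 4. The renorming and proof of Theorem A(b)

Fix a separable Banach space $Y$. On $X=Y\oplus Z$ use the reference norm
$$|y+z|_0=\max\{\|y\|_Y,\ \tfrac12\|z\|_Z\},$$
and let $K$ be its closed unit ball. The subspace $X_{00}=Y\oplus D$ is dense. Extend each $f_k$ continuously to $Z$ and by zero on $Y$. By (Z3), $|f_k|\le10$ on $K$.

Call a vector *admissible* if it has the form
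$$\pm\big(y+z+200\,w(t)\big),\qquad y\in B_Y,\quad z\in D,\quad\|z\|_Z\le14,\quad t\in\Omega_0.$$
By (Z2), every admissible vector lies in $107K\cap X_{00}$. Its $Y$-component lies in $B_Y$.

A *configuration* consists of a nonempty finite symmetric set $A$ of admissible vectors and a family of functionals
$$\gamma_k=f_k+g_k\qquad(k\in I),$$
indexed by a finite set $I\subset\mathbb N$, such that:

* each $g_k\in X^*$ satisfies $|g_k|\le1$ on $K$ and vanishes on $D_n$ for all large $n$;
* $|\gamma_k(a)|\le1$ for all $a\in A$ and $k\in I$.

In particular,
$$|\gamma_k(x)|\le11\,|x|_0\qquad(x\in X). \tag{5}$$
An *extension* of a configuration is a configuration obtained by adding vectors or functionals while keeping the old ones.

The first lemma allows us to prescribe the values of all the current functionals without losing admissibility.

**Lemma 4 (moving).** *Given a configuration, there are an integer $n$, with $n\ge k$ for all $k\in I$, and cells $P_a\in\mathcal P_n$ $(a\in A)$ with the following property. For every $a\in A$ and $s\in[-1,1]^I$, the vector*
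$$a[s]=a+\sum_{k\in I}\big(s_k-\gamma_k(a)\big)\,e_{n,k,P_a}$$
*is admissible, and $\gamma_k(a[s])=s_k$ for all $k\in I$.*

*Proof.* Fix an admissible representation of each $a\in A$. Choose $n$ so large that $I\subset\{1,\dots,n\}$, every $g_k$ vanishes on $D_n$, and each path in these representations is constant from index $n-1$ onwards. Let $P_a=[t]_n$, where $t$ is the path used for $a$.

For $k,l\in I$ we have $\gamma_l(e_{n,k,P_a})=\delta_{kl}$. This gives $\gamma_k(a[s])=s_k$.

To prove admissibility, we may assume $a=y+z+200w(t)$. The other sign follows by replacing $(a,s)$ with $(-a,-s)$. Define $t'_i=t_i$ for $i<n$. For $i\ge n$, put
$$t'_i(k)=\begin{cases}t_{n-1}(k)+\dfrac{s_k-\gamma_k(a)}{200},&k\in I,\\[2mm] t_{n-1}(k),&k\notin I.\end{cases}$$
By (3), $200\,t_{n-1}(k)=f_k(a)-f_k(z)$. So for $k\in I$,
$$200\,|t'_n(k)|=|s_k-g_k(a)-f_k(z)|\le1+107+70<200.$$
Thus $t'\in\Omega_0$. By (P1), $[t']_i=[t]_i$ for $i\le n$. Hence $a[s]=y+z+200w(t')$, which is admissible. ∎

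**Lemma 5 (splitting).** *Every configuration has an extension, with the same functionals and a set of vectors $A'$, such that*
$$A\subset\operatorname{conv}\{b\in A':|\gamma_k(b)|=1\text{ for all }k\in I\}.$$

*Proof.* Add the vectors $\pm a[s]$ for $a\in A$ and $s\in\{\pm1\}^I$. The map $s\mapsto a[s]$ is affine on $[-1,1]^I$ and takes the value $a$ at $(\gamma_k(a))_{k\in I}$. So $a$ is a convex combination of its values at the vertices. ∎

The next lemma is what makes the final norm equivalent to the reference norm.

**Lemma 6 (absorbing).** *Given a configuration, let $x\in X_{00}\cap\operatorname{conv}(A\cup K)$ satisfy $|\gamma_k(x)|\le1$ for all $k\in I$. Then there is an extension, with the same functionals and a set of vectors $A'$, such that $x\in\operatorname{conv}A'$.*

*Proof.* Write
$$x=\sum_{a\in A}p_a\,a+\lambda b,\qquad b\in K,\quad p_a,\lambda\ge0,\quad\sum_ap_a=1-\lambda.$$
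If $\lambda=0$ there is nothing to prove. Assume $\lambda>0$, so that $b\in X_{00}$.

Fix $k\in I$. We choose numbers $s^a_k\in[-1,1]$ such that
$$\sum_ap_a\,s_k^a=(1-\lambda)\gamma_k(x) \tag{6}$$
and the differences $s_k^a-\gamma_k(a)$, $a\in A$, are either all nonnegative or all nonpositive. To do this, move all the numbers $\gamma_k(a)$ continuously to $1$, or all of them to $-1$, and stop when (6) holds. One of the two motions succeeds because $|\gamma_k(x)|\le1$.

Since the differences have a common sign, (5) and (6) give
$$\sum_ap_a\,|s_k^a-\gamma_k(a)|=\Big|(1-\lambda)\gamma_k(x)-\sum_ap_a\gamma_k(a)\Big|=\lambda\,|\gamma_k(b)-\gamma_k(x)|\le12\lambda. \tag{7}$$

Put $s^a=(s_k^a)_{k\in I}$. With the notation of Lemma 4, let
$$d=\sum_ap_a\big(a[s^a]-a\big).$$
This vector lies in the single space $D_n$. By (2) and (7), $\|d\|_E\le12\lambda$. By (Z2), $\|d\|_Z\le12\lambda$.

Let $b'=b-d/\lambda$. Its $Y$-component lies in $B_Y$. Its $Z$-component lies in $D$ and has norm at most $2+12=14$. So $b'$ is admissible, using the zero path. Moreover,
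$$x=\sum_ap_a\,a[s^a]+\lambda b'.$$
Applying $\gamma_k$ and using (6), we get $\gamma_k(b')=\gamma_k(x)\in[-1,1]$. We may therefore add $\pm b'$ and the vectors $\pm a[s^a]$ to $A$. ∎

**Lemma 7 (deciding).** *Given a configuration and $x\in X_{00}$, there is an extension $(A',(\gamma_k)_{k\in I'})$ such that either $x\in\operatorname{conv}A'$ or $|\gamma_k(x)|>1$ for some $k\in I'$.*

*Proof.* We may assume $|\gamma_k(x)|\le1$ for all $k\in I$. Let $C=\operatorname{conv}(A\cup K)$. If $x\in C$, apply Lemma 6.

Suppose $x\notin C$. The set $C$ is symmetric and is a neighbourhood of zero. It is closed, being the convex hull of a finite set and a closed bounded convex set. By the Hahn–Banach theorem there is $g\in X^*$ with $|g|\le1$ on $C$ and $g(x)>1$.

Choose $n$ with $A\cup\{x\}\subset Y\oplus D_1\oplus\dots\oplus D_n$, and then choose $k>n$ with $k\notin I$. Put
$$g_k=g\circ(\mathrm{Id}_Y\oplus S_n),\qquad\gamma_k=f_k+g_k.$$
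By (Z1), $|g_k|\le1$ on $K$. Also $g_k$ vanishes on $D_i$ for $i>n$. Since $k>n$, the functional $f_k$ vanishes on $A\cup\{x\}$, so $\gamma_k=g$ on this set. Adding $\gamma_k$ therefore gives a configuration, and $\gamma_k(x)>1$. ∎

### Proof of Theorem A(b)

Let $(x_j)_{j\ge1}\subset X_{00}$ be dense in $X$. Start with the configuration $A=\{0\}$, $I=\emptyset$. At step $j$, apply Lemma 7 to $x_j$, and then apply Lemma 5. Let $A_\infty$ and $\Gamma$ be the sets of all vectors and all functionals obtained in this way. Define
$$\|x\|=\sup_{\gamma\in\Gamma}|\gamma(x)|,\qquad B=\{x\in X:\|x\|\le1\},$$
with the convention $\sup\emptyset=0$. By (5), this is a seminorm satisfying $\|x\|\le11|x|_0$.

We claim that
$$B=\overline{\operatorname{conv}}\,A_\infty, \tag{8}$$
where the closure is taken in $|\cdot|_0$. Any $a\in A_\infty$ and $\gamma\in\Gamma$ occur together in some configuration, so $|\gamma(a)|\le1$. This gives the inclusion $\supset$.

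Conversely, if $\|x_j\|<1$, then the second alternative of Lemma 7 cannot have occurred at step $j$. Hence $x_j\in\operatorname{conv}A_\infty$. These $x_j$ are dense in the open set $\{x:\|x\|<1\}$, which is dense in $B$. This proves (8).

All admissible vectors lie in $107K$, so (8) gives $B\subset107K$. Thus
$$\tfrac1{107}|x|_0\le\|x\|\le11|x|_0,$$
and $\|\cdot\|$ is an equivalent norm.

Fix $\gamma\in\Gamma$ and $a\in A_\infty$. At a step after both have appeared, Lemma 5 expresses $a$ as a convex combination of vectors $b\in A_\infty$ with $|\gamma(b)|=1$. Together with (8), this shows that $\|\gamma\|=1$ and
$$B=\overline{\operatorname{conv}}(F_\gamma\cup-F_\gamma).$$
This proves (1).

Finally, for $y\in Y$ we have $|\gamma_k(y)|=|g_k(y)|\le\|y\|_Y$, so $\|y\|\le\|y\|_Y$. The projection onto $Y$ maps $A_\infty$ into $B_Y$, so (8) gives $\|y\|_Y\le\|y+z\|$ for all $z\in Z$. Hence the new norm extends the norm of $Y$, and the projection is contractive. ∎

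## 5. Proof of Corollary B

1. Take $U=\ell_p$ and $Y=\{0\}$. Every block basis of $\ell_p$ spans a copy of $\ell_p$, and neither $c_0$ nor $\ell_1$ contains $\ell_p$ for $1<p<\infty$. Call the resulting space $X_p$.

2. Take $Y=\{0\}$ and let $U$ be Tsirelson's space in the form given in [FJ]. It is reflexive, has a normalized $1$-unconditional basis, and contains neither $c_0$ nor any $\ell_p$. Each of $c_0$ and $\ell_p$ embeds in all of its infinite-dimensional closed subspaces. So if $Z$ contained one of them, then by Theorem A(a) so would $U$.

3. For $p\ne q$, the space $\ell_p$ does not contain $\ell_q$. Hence a given infinite-dimensional space embeds in at most one $X_p$. A countable family therefore rules out only countably many values of $p$.

4. Apply Theorem A with $U=\ell_2$. Suppose $H\subset Y\oplus Z$ is isomorphic to $c_0$ or to $\ell_1$. By part (a), the projection onto $Z$ is strictly singular on $H$. The projection onto $Y$ is then an isomorphism on a finite-codimensional subspace of $H$ [LT, §2.c]. So $Y$ contains $c_0$ or $\ell_1$, respectively. ∎

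**Remarks.** The examples with $Y=\{0\}$ have separable dual, and each of their infinite-dimensional closed subspaces contains an infinite-dimensional reflexive subspace. This cannot be strengthened to reflexivity, or even to the Radon–Nikodým property, by [LMP].

The common-sign choice leading to (7) uses the order of the real line. We make no claim about the analogous problem for complex spaces.
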